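\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.3in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{{\mathbf R}}
\newcommand{\T}{{\mathbf T}}
\newcommand{\gl}{\mathfrak g}
\newcommand{\OO}{\mathcal O}
\newcommand{\VV}{\mathcal V}
\newcommand{\HH}{\mathcal H}
\newcommand{\RR}{\mathcal R}
\newcommand{\UU}{\mathcal U}
\newcommand{\ve}{\varepsilon}
\newcommand{\pf}{\noindent{\it Proof:} }
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}
\title{Ergodic energy levels of polynomial potentials\\ and of left-invariant metrics on Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the Euler--Arnold equation, without any forcing, can be ergodic with positive entropy on the whole intersection of a regular coadjoint orbit with an energy level. This happens for an open set of left-invariant metrics on a solvable Lie group. The proof also gives a polynomial potential in the plane with an ergodic energy level, and an open set of potentials on the torus each of which has such a level.
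\end{abstract}

\section{Introduction}

Statistical theories of ideal fluids assume that the motion forgets everything except its conserved quantities. Following Arnold~\cite{Arnold}, one can test this assumption on the geodesic flow of a left-invariant metric on a finite-dimensional Lie group $G$. The momentum solves the Euler--Arnold equation in $\gl^*$ and stays on the intersection
\begin{equation}\label{level}
Z=\OO\cap\{H=E\}
\end{equation}
of a coadjoint orbit with an energy level. Hu and \v Sver\'ak~\cite{HS} added a Brownian motion on $Z$ and found the algebraic condition under which the resulting process on $G\times Z$ is hypoelliptic and, for compact $G$, ergodic. Noise along coadjoint orbits also takes the place of deterministic mixing in~\cite{Hu}. The authors of~\cite{HS} asked how little noise is needed, and set aside the case of no noise as a difficult open problem. That case is the subject of this paper.

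For the free rigid body the regular sets $Z$ are unions of circles. In higher dimension there are many left-invariant metrics with positive topological entropy~\cite{Butler,BP}, but the chaotic sets produced there may have measure zero in $Z$. Quotients of $SL_2(\R)$ carry geodesic flows with positive Liouville entropy, but their Euler--Arnold equation is integrable~\cite{BVY}. We are not aware of an earlier example in which a compact set~\eqref{level} of dimension greater than one is ergodic.

The question contains an older one. On suitable semidirect products the Euler--Arnold equation is Newton's equation
\begin{equation}\label{newton}
\ddot q=-\nabla V(q),
\end{equation}
where $V$ is a polynomial or a trigonometric polynomial (see~\cite{MSS} for a use of this fact). The potential $q_1^2q_2^2$ was long a candidate for ergodicity, until stable orbits were found in it~\cite{DR}. The ergodic potentials constructed by Knauf~\cite{Knauf} are singular, and those of Donnay and Liverani~\cite{DL} are sums of rotationally symmetric bumps with compact supports. Donnay~\cite{Donnay} built ergodic metrics on the sphere by attaching symmetric caps to a negatively curved surface. Burns and Gerber~\cite{BG2} made these metrics analytic, by perturbations which keep a jet of the metric along whole closed geodesics. These are infinitely many conditions, and a polynomial cannot be expected to meet them. Anosov flows, such as the triple linkage~\cite{HM}, are stable under all small perturbations. However, the energy levels considered below are $S^3$ and $\T^3$, which carry no Anosov flows~\cite{PT}.

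We show that \emph{finitely many} conditions suffice. For a model of Donnay's type, every nearby Hamiltonian is ergodic provided that each of finitely many closed orbits keeps the multiplier $1$, see Theorem~\ref{thm1}. For a potential on the torus this is a single equation, and it can be solved for the energy. The consequences are as follows.
\begin{itemize}
\item There is a polynomial $V$ on $\R^2$ for which~\eqref{newton} is ergodic, with positive entropy, on an energy level diffeomorphic to $S^3$. On $\T^2$, every potential in a non-empty open set has an ergodic level (Theorem~\ref{thm2}).
\item On a solvable group, every left-invariant metric in a non-empty open set has an ergodic set $Z$ with positive entropy. For a suitable metric, each orbit in an open set of coadjoint orbits contains such a set. There is also an example on a nilpotent group (Theorem~\ref{thm3}).
\item On compact quotients of the solvable group, the geodesic flow is ergodic on a joint level of the energy and the Noether integrals. Almost every geodesic on this level is uniformly distributed with respect to the Haar measure (Corollary~\ref{cor1}). This is a deterministic counterpart of the equidistribution in~\cite{HS}.
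\end{itemize}

The model uses Donnay's caps, and ergodicity is deduced from invariant cones by the criterion of Burns--Gerber and Katok~\cite{BG1,Katok}. The idea that non-uniform hyperbolicity can survive perturbations which respect finite jets at singular orbits is due to Gerber~\cite{Gerber} and to Lewowicz and Lima de S\'a~\cite{LL}, who applied it to pseudo-Anosov maps. The new step here is a scaling argument at the boundary of a cap (Lemma~\ref{local}). It needs no symmetry and no condition other than the one on the multiplier.

Our results have limits. The groups are not compact, and the question for compact groups remains open. The ergodic levels we find fill at most a hypersurface of $\gl^*$, so they have measure zero there. The degrees of the polynomials are not explicit. Finally, we prove the Bernoulli property only after a smooth change of time.

\section{Preliminaries}

\subsection{Basic notation and setup}

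Let $G$ be a connected Lie group with Lie algebra $\gl$. A left-invariant metric on $G$ is the same as a positive definite quadratic form $H$ on $\gl^*$. Each $\xi\in\gl$ defines a linear function $y_\xi$ on $\gl^*$, and the Poisson bracket is determined by $\{y_\xi,y_\eta\}=y_{[\xi,\eta]}$. The Euler--Arnold equation is
\begin{equation}\label{EA}
\dot y_\xi=\{H,y_\xi\}.
\end{equation}
It is a Hamiltonian system on each coadjoint orbit $\OO$, so it preserves the Liouville measure on the sets~\eqref{level}. An orbit is called regular if it has the largest possible dimension.

\begin{definition}
A compact non-critical energy level of a Hamiltonian system is called chaotic if the flow on it is ergodic for the Liouville measure, has a positive Lyapunov exponent almost everywhere, and becomes a Bernoulli flow when its vector field is multiplied by a suitable smooth positive function.
\end{definition}

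By Pesin's formula, a chaotic level has positive metric entropy.

\subsection{Semidirect products and motion in a potential}\label{semi}

Let $S$ be $\R^2$ or $\T^2=\R^2/2\pi\mathbf Z^2$. Let $\VV$ be the space of real polynomials, respectively trigonometric polynomials, of degree at most $m$, where $m\ge1$. Put $(\tau_qf)(x)=f(x+q)$ and let $G=\VV\rtimes S$, with the product
\[
(v,q)(v',q')=(v+\tau_qv',\,q+q').
\]
This group is nilpotent for $S=\R^2$ and solvable for $S=\T^2$. Its Haar measure is $dv\,dq$. The left-invariant vector fields are spanned by $\partial/\partial q_i$ and by $(\tau_qf)\cdot\partial/\partial v$ with $f\in\VV$.

Let $\ell\in\VV^*$ and $p\in\R^2$ be the momenta conjugate to $v$ and $q$. The corresponding point of $\gl^*=\R^2\times\VV^*$ is $(p,\ell\circ\tau_q)$. For a metric of the form $H(p,\ell)=\frac12|p|^2+h(\ell)$, the geodesic equations are therefore
\begin{equation}\label{geod}
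\dot q=p,\qquad \dot p=-\nabla V_\ell(q),\qquad \dot\ell=0,\qquad \dot v=\frac{\partial V_\ell(q)}{\partial\ell},
\end{equation}
where $V_\ell(q)=h(\ell\circ\tau_q)$. The components of $\ell$ are Noether integrals.

If $q\mapsto\ell\circ\tau_q$ is an embedding, the Poisson map $(q,p)\mapsto(p,\ell\circ\tau_q)$ identifies $T^*S$ with a coadjoint orbit $\OO_\ell$. This orbit is regular, because $\VV$ is an abelian ideal of codimension two. The embedding condition holds for the functional $\delta(f)=f(0)$, and on the torus it holds for all $\ell$ near $\delta$.

Let $f_j$ be a basis of $\VV$, let $W\in\VV$ and $\ve>0$. The form
\begin{equation}\label{hform}
h(\ell)=\ell(1)\ell(W)+C\ell(1)^2+\ve\sum_j\ell(f_j)^2
\end{equation}
is positive definite when $C$ is large, and its potential on $\OO_\delta$ is
\begin{equation}\label{Vdelta}
V_\delta=W+C+\ve\sum_j f_j^2 .
\end{equation}
On the torus we use the basis $1,\cos k\cdot x,\sin k\cdot x$. Then the last sum is constant.

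\subsection{Invariant cones and ergodicity}

Let $Z$ be a three-dimensional energy level with vector field $X$ and flow $\phi_t$. The derivative $D\phi_t$ acts on the planes $T_zZ/\R X$ and preserves the area form which the symplectic form induces on them. Up to parametrization, this action is not affected by changes of time. A tangent plane of a transversal section will be identified with $T_zZ/\R X$.

Consider two planes with indefinite quadratic forms, both denoted by $Q$. We call a linear map between them \emph{positive} if it sends each non-zero vector with $Q\ge0$ to a vector with $Q>0$. Positivity is an open condition and is preserved by composition. A map which strictly increases $Q$ is positive.

Conversely, suppose that $Q=\xi\eta$ in both planes and that a positive map has the matrix $A=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ with determinant $1$. Its entries are non-zero and have the same sign. Hence
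\begin{equation}\label{mono}
Q(Av)-Q(v)=ac\,\xi^2+2bc\,\xi\eta+bd\,\eta^2
\end{equation}
is positive definite, since $abcd=bc(1+bc)>b^2c^2$. This observation goes back to Wojtkowski~\cite{Woj}.

We use the following case of Katok's criterion~\cite[Sections 2--4]{Katok}. See also~\cite{BG1} for ergodicity in dimension three.

\begin{theorem}\label{katok}
Let $\phi_t$ be the Reeb flow of a smooth contact form on a closed three-manifold, with vector field $X$. Let $U$ be an open set, and let $Q$ be a bounded continuous family of indefinite quadratic forms on the planes $T_zZ/\R X$, $z\in U$. Assume that
\begin{itemize}
\item[(i)] $Q(D\phi_tv)\ge Q(v)$ whenever $t\ge0$ and $z,\phi_tz\in U$;
\item[(ii)] there is $\kappa>0$ such that almost every $z\in U$ has times $t_-<0<t_+$ with $\phi_{t_\pm}z\in U$ and $\pm\big(Q(D\phi_{t_\pm}v)-Q(v)\big)\ge\kappa|v|^2$ for all $v$;
\item[(iii)] the set $\bigcup_t\phi_tU$ is connected and has full measure.
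\end{itemize}
Then the flow is ergodic, has a positive Lyapunov exponent, and is Bernoulli.
\end{theorem}

Ergodicity and positivity of the exponent are preserved by smooth changes of time.

\section{Chaotic levels}

\subsection{A model potential}\label{model}

Mark one point on $\T^2$. For $S=\R^2$, mark the points $0,1,\infty$ of the Riemann sphere. In both cases the complement of the marked points has a complete conformal metric $g_0$ of curvature $-1$. Near each marked point there is a holomorphic coordinate $e^{w+i\theta}$, vanishing at that point, in which
\[
g_0=(a-w)^{-2}(dw^2+d\theta^2),\qquad w\le2 .
\]
We take the same large constant $a$ at all marked points, so that the discs $\{w\le2\}$ are disjoint.

On each disc we replace $g_0$ by $g=\rho(w)(dw^2+d\theta^2)$. Let $w_0>0$ be small. For $w\le w_0$ we define $\rho$ through a parameter $t$ by
\begin{equation}\label{profile}
\rho=1-t^3,\qquad w=-t+\frac\sigma2\log(1-t^3).
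\end{equation}
Here $\sigma=0$ at the point $\infty$, where simply $\rho=1+w^3$, and $\sigma=1$ at the other points. In both cases
\[
\rho=1+w^3+O(w^5),\qquad \rho'(w)>0\ \hbox{ for } w\ne0 .
\]
We continue $\rho$ so that $(\log\rho)''>0$ on $(0,2]$ and $\rho=c(a-w)^{-2}$ on $[1,2]$, with the same $c$ for all discs. For this one only has to choose the increasing function $(\log\rho)'$ on $[w_0,1]$ with given germs at the ends and a given integral, which is possible when $w_0$ is small. Outside the discs we put $g=cg_0$.

The sets $\{w\le0\}$ are called caps. Outside the caps the curvature $K$ of $g$ is negative. Define $V_0$ and $H_0$ by
\[
g=-2V_0\,|dq|^2,\qquad H_0=\tfrac12|p|^2+V_0(q),\qquad Z=\{H_0=0\}.
\]
If $\sigma=1$, then $e^{2w}=\rho\,e^{-2t}$. So $\rho e^{-2w}$ is a smooth positive function of $e^{2w}$, and $g$ extends to a smooth metric at the marked point. Thus $V_0$ is smooth on $S$. On the torus $V_0<0$ and $Z\cong\T^3$. In the plane $\{V_0\le0\}$ is a closed disc, and $\nabla V_0\ne0$ on its boundary $w=-1$, so $Z\cong S^3$.

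By Maupertuis' principle, the orbits on $Z$ over $\{V_0<0\}$ are the geodesics of $g$. Write $|dq|^2=\mu(w,\theta)(dw^2+d\theta^2)$ on the discs. Then
\begin{equation}\label{muH}
\mu H_0=\tfrac12\big(p_w^2+p_\theta^2-\rho(w)\big),
\end{equation}
and on $Z$ this Hamiltonian has the same orbits as $H_0$. In particular $L=p_\theta$ is constant along orbits in a disc. The boundary $w=0$ of each cap carries two closed orbits $\gamma^\pm$, with $L=\pm1$.

Since $\rho$ is increasing, an orbit with $L^2\ne1$ leaves $\{w\le1\}$ in both directions of time. The orbits with $L^2=1$, other than $\gamma^\pm$, lie in $\{w>0\}$. They tend to $\gamma^\pm$ in one direction of time and leave $\{w\le1\}$ in the other. We call them separatrices.

Let $Z^+$ be the part of $Z$ over the complement of the caps. A vector tangent to $Z^+$ defines a Jacobi field of $g$. Let $J$ be its normal component and $J'$ the derivative of $J$ with respect to arc length. Then $J,J'$ are coordinates on $T_zZ/\R X$ in which the area form is standard. We put
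\[
Q=JJ'.
\]

\begin{lemma}\label{modellemma}
For the flow of $H_0$, the map $D\phi_t(z)$ is positive whenever $t>0$ and $z,\phi_tz\in Z^+$.
\end{lemma}

\pf In $Z^+$ the derivative of $Q$ with respect to arc length is $J'^2-KJ^2$, which is positive definite. It remains to see that a passage through a cap does not decrease $Q$.

Let $\varphi$ be the angle between the velocity and $\partial_\theta$, so that $L=\sqrt\rho\cos\varphi$ and $p_w=\sqrt\rho\sin\varphi$. The circle $w=0$ is a geodesic, so the orthonormal coordinate frame is parallel along it. For a variation within $\{w=0\}$ we get $J=-\sin\varphi\,\delta\theta$ and $J'=\delta\varphi$. Hence
\[
Q=\delta\theta\,\delta L .
\]
An orbit entering the cap has $|L|<1$. It leaves with the same $L$, and $\theta$ is increased by $\Theta(L)=2\int L(\rho-L^2)^{-1/2}\,dw$, where the integral runs from the turning point to $0$. By~\eqref{profile} we have $dw=-dt+\frac\sigma2\,d\rho/\rho$. This gives, modulo $2\pi$,
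\[
\Theta(L)=2IL(1-L^2)^{-1/6}+2\sigma\arccos L,\qquad I=\int_0^1\frac{dt}{\sqrt{1-t^3}}>1 .
\]
The formula extends to $L=0$ by continuity. With $u=1-L^2$,
\[
\Theta'(L)=2u^{-7/6}\Big(I\big(\tfrac13+\tfrac23u\big)-\sigma u^{2/3}\Big)>0,
\]
because $\frac13+\frac23u\ge u^{2/3}$. The passage adds $\Theta'(L)\,\delta L^2\ge0$ to $Q$. \epf

We also need the return map near $\gamma^+$. The orbit $\gamma^-$ is treated in the same way after replacing $\theta$ by $-\theta$. Let $\Sigma$ be a small piece of the section $\{\theta=0\}$ around $\gamma^+$, with coordinates
\[
x=w,\qquad y=p_w/\sqrt\rho=\sin\varphi .
\]
Denote the components of a tangent vector by $(\xi,\eta)$. The meridians are geodesics, so on $\Sigma$ we have $J=\sqrt\rho\cos\varphi\,\xi$ and $J'=\delta\varphi$. Thus
\begin{equation}\label{Qsec}
Q=\sqrt\rho\;\xi\eta\qquad\hbox{on }\Sigma\cap Z^+ .
\end{equation}
Along orbits, $dw/d\theta=\tan\varphi$ and $d\varphi/d\theta=\rho'/2\rho$. Up to cubic terms this is the system $dx/d\theta=y$, $dy/d\theta=\frac32x^2$. The return map therefore has the form
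\begin{equation}\label{normal}
P(x,y)=\Big(x+2\pi y+O(x^2+y^2),\ \ y+3\pi x^2+O(|xy|+y^2+|x|^3)\Big).
\end{equation}
On the separatrices $y^2=1-1/\rho=x^3+O(x^5)$. Near the origin they lie in the interior of
\[
\RR=\{(x,y)\ne0\,:\,y^2\le2x^3\}.
\]

\subsection{Passage near a degenerate closed orbit}

The next lemma uses nothing about $P$ except~\eqref{normal}. Positivity refers to the form $\xi\eta$.

\begin{lemma}\label{local}
For each $M$ there is $\ve>0$ with the following property. Let $P$ be a map of the form~\eqref{normal} on the disc $\{|z|\le1/M\}$, with $\|P\|_{C^3}\le M$. Then:
\begin{itemize}
\item[(a)] the origin is the only two-sided orbit of $P$ contained in $\{|z|\le\ve\}$;
\item[(b)] if $n\ge1$, the points $z,Pz,\dots,P^nz$ lie in $\{|z|\le\ve\}$, and $z,P^nz\in\RR$, then $DP^n(z)$ is positive.
\end{itemize}
\end{lemma}

\pf Let $s_\lambda(x,y)=(\lambda^2x,\lambda^3y)$. Conjugation by $s_\lambda$ preserves $\RR$ and positivity. By Taylor's formula, as $\lambda\to0$,
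\begin{equation}\label{euler}
P_\lambda=s_\lambda^{-1}\circ P\circ s_\lambda=\mathrm{id}+2\pi\lambda\,Y+O(\lambda^2),\qquad Y(x,y)=\big(y,\tfrac32x^2\big).
\end{equation}
The error is bounded in $C^1$ on bounded sets, uniformly in $P$. So $P_\lambda$ is an Euler scheme for $Y$ with step $2\pi\lambda$. If $2\pi\lambda n\to t$, then $P_\lambda^n$ converges in $C^1$ to the time-$t$ map of $Y$, near any point whose $Y$-orbit exists up to time $t$. The field $Y$ has the first integral $e=y^2-x^3$.

(a) Let $N(x,y)=\max(|x|^{1/2},|y|^{1/3})$. Suppose there are non-trivial orbits for a sequence of maps with $\ve\to0$. On each of them choose a point where $N$ is at least half of its supremum over the orbit, and rescale so that $N=1$ at this point. By~\eqref{euler}, a subsequence converges to a non-zero bounded solution of $Y$ defined for all time. Along it $y$ is non-decreasing, so both of its limit sets lie in $\{x=0\}$. The only invariant subset of this line is the origin. Hence $y\equiv0$ and then $x\equiv0$, a contradiction.

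(b) For small $z\in\RR$ the entries of $DP(z)$ are
\[
1+O(|z|),\qquad 2\pi+O(|z|),\qquad 6\pi x+O(x^{3/2}),\qquad 1+O(|z|).
\]
They are all positive, so $DP(z)$ is positive. By cutting the orbit at its visits to $\RR$, we may assume that $n\ge2$ and that $Pz,\dots,P^{n-1}z\notin\RR$.

Suppose that the claim fails for a sequence of such excursions with $z\to0$. Rescale with $\lambda=\sqrt x$. The initial points then have the form $(1,y)$ with $y^2\le2$. Put $b=2x^3-y^2$, so that $\RR=\{b\ge0\}\setminus\{0\}$ and $Yb=3x^2y$.

The next point of the orbit is at distance $O(\lambda)$ and lies outside $\RR$. So the initial points can accumulate only at $(1,\pm\sqrt2)$. Near $(1,\sqrt2)$ the map $P_\lambda$ increases $b$, which excludes this point. Hence they converge to $(1,-\sqrt2)$.

On the $Y$-orbit of $(1,-\sqrt2)$ we have $e=1$ and $b=x^3-1$. This orbit turns at $(-1,0)$ and reaches $(1,\sqrt2)$ at a finite time $t_*$. We have $b<0$ in between, and $Yb\neq0$ at both ends. Therefore $2\pi\lambda n\to t_*$, and $DP_\lambda^n$ converges to the derivative $A$ of the time-$t_*$ map of $Y$ at $(1,-\sqrt2)$. To get a contradiction it is enough to show that $A$ is positive.

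Along the linearized flow of $Y$ we have $\frac d{dt}(\xi\eta)=\eta^2+3x\xi^2$. So $\xi\eta$ strictly increases on the first and last parts of the orbit, where $x>0$. The time spent in $\{x<0\}$ by an orbit with $e>0$ is $T(e)=2Ie^{-1/6}$. At $x=0$ write the tangent vector as $\alpha Y+\eta\,\partial_y$. Then $\xi=\alpha y$ and $\delta e=2y\eta$, so
\[
\xi\eta=\tfrac12\,\alpha\,\delta e .
\]
The passage through $\{x<0\}$ keeps $\delta e$ and replaces $\alpha$ by $\alpha-T'(e)\,\delta e$. Since $T'<0$, it does not decrease $\xi\eta$. Thus $A$ strictly increases $\xi\eta$. \epf

\subsection{Perturbations of the model}

Fix a compact neighbourhood $\{|H_0|\le c_0\}$ of $Z$ without critical points. We consider smooth Hamiltonians $H$ on it which are close to $H_0$ in $C^5$, and their levels $Z_H=\{H=0\}$. They need not have the form~\eqref{newton}.

We identify $Z_H$ with $Z$ by a diffeomorphism close to the identity which changes only $p_\theta$ near the orbits $\gamma^\pm$. Then $H$ defines a vector field $X$ on $Z$, and return maps on the sections $\Sigma$, which are $C^3$-close to those of $H_0$. We take the sections so small that the return maps of $H_0$ have no fixed points other than the origin.

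\begin{definition}
The Hamiltonian $H$ is tuned if, for each of the orbits $\gamma^\pm$ of each cap, the return map of $H$ has a fixed point in $\Sigma$ with multiplier $1$.
\end{definition}

The central result of the paper is the following.

\begin{theorem}\label{thm1}
There is a $C^5$-neighbourhood $\HH$ of $H_0$ such that $Z_H$ is chaotic for every tuned $H\in\HH$.
\end{theorem}

\pf \emph{Normal form.} The return map preserves $dp_w\wedge dw$. Its derivative at the fixed point therefore has determinant $1$ and is unipotent. Move the fixed point to the origin and take the eigenvector as the first basis vector. Then rescale both coordinates so that the two leading coefficients become $2\pi$ and $3\pi$. In these \emph{normal coordinates} the return map has the form~\eqref{normal}. The affine change of coordinates tends to the identity as $H\to H_0$. Hence Lemma~\ref{local} applies with an $\ve$ independent of $H$.

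\emph{The quadratic form.} For $c>0$ let $Z_c$ be the compact set obtained from $Z$ by removing the parts $\{w<c\}$. Let $U$ be the interior of $Z_1$. Over $Z_{1/4}$ the plane field $\ker(p\,dq)$ is transversal to $X$, and we identify it with $TZ/\R X$. The area form of $H$ on this plane is $\beta$ times that of $H_0$, for a function $\beta$ which is $C^1$-close to $1$. We put $Q=\beta JJ'$. By continuity, if $\HH$ is small there is $\kappa>0$ such that
\begin{equation}\label{gain}
\frac d{dt}Q(D\phi_tv)\ge\kappa\,|D\phi_tv|^2\qquad\hbox{while }\phi_tz\in Z_{1/4}.
\end{equation}

\emph{Long stays in a disc.} Choose a thin tubular neighbourhood $\mathcal T$ of the orbits $\gamma^\pm$ whose intersection with each $\Sigma$ lies in $\{|z|<\ve/2\}$. There is $T_*$ such that, for $\HH$ small,
\begin{equation}\label{isol}
\phi_tz\notin U\ \hbox{ for all } |t|\le T_*\quad\Longrightarrow\quad z\in\mathcal T .
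\end{equation}
Otherwise a limit would give an orbit of $H_0$, other than $\gamma^\pm$, which stays in $\{w\le1\}$ for all time. By~\eqref{isol} and Lemma~\ref{local}(a), every orbit of a tuned $H$ meets $U$, except for the finitely many degenerate closed orbits.

\emph{Positivity.} We claim that, for $\HH$ small and $H$ tuned,
\begin{equation}\label{claim}
D\phi_t(z)\ \hbox{ is positive whenever } t>0 \hbox{ and } z,\phi_tz\in Z_{1/2}.
\end{equation}
There is $t_0>0$ such that orbits starting in $Z_{1/2}$ stay in $Z_{1/4}$ for time $t_0$. In view of~\eqref{gain}, it suffices to consider excursions of duration at least $t_0$. By an excursion we mean an orbit segment with endpoints in $Z_{1/2}$ and interior outside it.

Suppose that positivity fails for tuned Hamiltonians $H_n\to H_0$ and excursions from $z_n$ to $z_n'$ of duration $T_n\ge t_0$. We may assume that $z_n\to z$ and $z_n'\to z'$. If a subsequence of $T_n$ is bounded, we obtain a contradiction with Lemma~\ref{modellemma}, since positivity is open. So $T_n\to\infty$. Then $z$ lies on an incoming separatrix of $H_0$ and $z'$ on an outgoing one. By~\eqref{isol}, the $n$-th excursion is in one component of $\mathcal T$ during the times $[T_*,T_n-T_*]$.

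Follow the separatrix of $z$ forward, for a fixed time greater than $T_*$, to a point of $\Sigma$ in the interior of $\RR$. In the same way follow the separatrix of $z'$ backward to a point of $\Sigma$ in the interior of $\RR$. For large $n$ the excursion crosses $\Sigma$ near these two points, and the crossings lie in $\RR$ in the normal coordinates of $H_n$. They cut the excursion into three parts. At the two cuts we use the form $\xi\eta$ of the normal coordinates.

The first and third parts converge to orbit segments of $H_0$. The derivatives along the limit segments are positive, by Lemma~\ref{modellemma} and~\eqref{Qsec}. So the derivatives along the first and third parts are positive for large $n$. The derivative along the middle part is positive by Lemma~\ref{local}(b). The composition is positive, and this contradiction proves~\eqref{claim}.

\emph{Conclusion.} Consider the one-form $\vartheta=p\,dq-\ve_1\,d(p\cdot\nabla V_0)$. Its value on the Hamiltonian vector field of $H_0$ is
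\[
|p|^2+\ve_1|\nabla V_0|^2-\ve_1D^2V_0(p,p).
\]
This is positive on $Z$ for small $\ve_1>0$. For $H$ near $H_0$ it follows that $\vartheta$ is a contact form on $Z_H$, with Reeb field $X/\vartheta(X)$. We apply Theorem~\ref{katok} to this Reeb flow.

Condition (i) follows from~\eqref{claim} and~\eqref{mono}, which even give monotonicity of $Q$ between any two visits to $Z_{1/2}$. For (ii), choose $t_1>0$ with $\phi_tU\subset Z_{1/2}$ for $|t|\le t_1$. By~\eqref{gain}, $Q$ increases by a fixed multiple of $|v|^2$ on each of the intervals $[-t_1,0]$ and $[0,t_1]$. By Poincar\'e recurrence, almost every $z\in U$ returns to $U$ at times $t_+>t_1$ and $t_-<-t_1$, and monotonicity gives (ii). Finally, $\bigcup_t\phi_tU$ contains the complement of finitely many closed curves in a connected three-manifold. This gives (iii). \epf

\subsection{Polynomial potentials}

We now express the tuning condition by equations. Fix a cap, and write the return map of $H$ near $\gamma^+$ as $(P_1,P_2)$ in the coordinates $(w,p_w)$. Since $\partial P_1/\partial p_w$ is close to $2\pi$, the equation $P_1=w$ defines a curve $p_w=\pi_H(w)$. Put
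\[
r_H(w)=P_2\big(w,\pi_H(w)\big)-\pi_H(w).
\]
By~\eqref{normal}, $r_{H_0}(w)=3\pi w^2+O(w^3)$. So for $H$ near $H_0$ the function $r_H$ has a unique non-degenerate minimum on a fixed small interval around $0$. Let $F(H)$ be the minimum value.

The function $F$ is smooth along smooth finite-dimensional families of Hamiltonians. It and its first variation are continuous in the $C^5$ topology. If $F(H)=0$, the minimum point gives a fixed point of the return map, and the tangent to the curve $p_w=\pi_H(w)$ there is an eigenvector with eigenvalue $1$.

Let $\check H(q,p)=H(q,-p)$. Time reversal exchanges $\gamma^+$ and $\gamma^-$. Hence $H$ is tuned if, for each cap,
\begin{equation}\label{tune}
F(H)=F(\check H)=0 .
\end{equation}
For Hamiltonians of the form $\frac12|p|^2+V$ this is one equation per cap.

The first variation of $F$ at $H_0$ is
\begin{equation}\label{var}
\frac d{ds}\Big|_{s=0}F(H_0+sH_1)=-\int_0^{2\pi}\partial_w(\mu H_1)\Big|_{w=p_w=0,\;p_\theta=1}\,d\theta .
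\end{equation}
Indeed, along the orbit which realizes the minimum, $w$, $p_w$ and $p_\theta-1$ are $O(s)$. By~\eqref{muH} we then have $dp_w/d\theta=-s\,\partial_w(\mu H_1)+O(s^2)$, since $\rho'(w)=O(s^2)$. Integration over one turn gives~\eqref{var}.

\begin{theorem}\label{thm2}
(a) There is a non-empty $C^5$-open set $\UU\subset C^\infty(\T^2)$ such that, for every $V\in\UU$, the Hamiltonian $\frac12|p|^2+V(q)$ has a chaotic level at an energy $E(V)>\max V$. In particular, there are trigonometric polynomials with this property.

(b) There is a polynomial $V$ on $\R^2$, tending to $+\infty$ at infinity, such that the set $\{\frac12|p|^2+V(q)=0\}$ is diffeomorphic to $S^3$ and is chaotic.
\end{theorem}

\pf (a) There is one cap. On its disc the flat coordinate $q_1+iq_2$ is a non-constant holomorphic function $\sum a_n\zeta^n$ of $\zeta=e^{w+i\theta}$. Therefore
\[
\int_0^{2\pi}\mu(w,\theta)\,d\theta=2\pi\sum_n n^2|a_n|^2e^{2nw},
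\]
and the derivative of this function is positive. Formula~\eqref{var} with $H_1=-1$ shows that $E\mapsto F(H_0-E)$ has positive derivative at its zero $E=0$. So for all $V$ in a neighbourhood $\UU$ of $V_0$, the equation $F(\frac12|p|^2+V-E)=0$ has a unique small solution $E(V)$, and the derivative in $E$ is positive there. Theorem~\ref{thm1} applies. We have $E(V)>\max V$ because $\max V_0<0$.

(b) There are three caps, with functions $F_1,F_2,F_3$. Let $W_j$ be a smooth function supported near the boundary of the $j$-th cap, with $\mu W_j=-w$ near $w=0$. For $s\in\R^3$ put $V^s=V_0+\sum s_jW_j$. The value of $F_j$ at $\frac12|p|^2+V^s$ depends only on $s_j$, and by~\eqref{var} it equals $2\pi s_j+O(s_j^2)$. So on a small cube $|s_j|\le s_0$ the Hamiltonians lie in $\HH$, and each $F_j$ has opposite strict signs on the faces $s_j=\pm s_0$. These properties survive small $C^5$ perturbations of the family.

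Choose $R$ so that $\{V_0\le0\}$ and the supports of the $W_j$ lie in $\{|q|<R\}$. Approximate $V_0$ and the $W_j$ by polynomials in $C^5$ on $\{|q|\le3R\}$, and add $(|q|/2R)^{2N}$ with $N$ large. We get a family of polynomials $W^s$ which is $C^5$-close to $V^s$ on $\{|q|\le R\}$. These polynomials are positive for $|q|\ge R$ and tend to $+\infty$.

Let $f_j$ be a basis of the polynomials of degree at most $m=2N$, and consider
\begin{equation}\label{Vs}
V=W^s+\ve\sum_jf_j^2
\end{equation}
with $\ve>0$ small. (The last term is included only for the next subsection.) By the Poincar\'e--Miranda theorem, there is $s$ in the cube for which $F_1=F_2=F_3=0$. The whole zero level of $\frac12|p|^2+V$ is then the set $Z_H$ of Theorem~\ref{thm1}. \epf

\noindent
{\it Remarks.} 1. In case (a) we can take $\vartheta=p\,dq$. So the geodesic flow of the metric $2(E(V)-V)\,|dq|^2$ is Bernoulli.

\noindent
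2. One should not expect an interval of ergodic energies. For $E$ slightly below $E(V)$ we have $F<0$, and the degenerate orbit splits into a hyperbolic and an elliptic one. This agrees with the generic non-ergodicity found by Markus and Meyer~\cite{MM}. What is stable in Theorem~\ref{thm2}(a) is the existence of an ergodic level.

\subsection{Left-invariant metrics}

We return to the groups $G=\VV\rtimes S$ of subsection~\ref{semi}.

\begin{theorem}\label{thm3}
(a) For $S=\T^2$ and $m$ large, there is a left-invariant metric on $G$ such that every orbit $\OO_\ell$ with $\ell$ near $\delta$ contains a chaotic level $\OO_\ell\cap\{H=E_\ell\}$ of the Euler--Arnold equation. These orbits are regular and fill an open subset of $\gl^*$.

(b) For $S=\T^2$ and $m$ large, there is a non-empty open subset of the space of all left-invariant metrics on $G$ in which every metric has a chaotic level on a regular coadjoint orbit.

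(c) For $S=\R^2$ and a suitable $m$, the nilpotent group $G$ has a left-invariant metric with a chaotic level, diffeomorphic to $S^3$, on a regular coadjoint orbit.
\end{theorem}

\pf (a) Take a trigonometric polynomial $W\in\UU$ and $m\ge\deg W$. Let $H=\frac12|p|^2+h$, with $h$ given by~\eqref{hform}. By~\eqref{Vdelta}, $V_\delta$ differs from $W$ by a constant. The potential $V_\ell$ depends continuously on $\ell$ in $C^5$, so Theorem~\ref{thm2}(a) applies for all $\ell$ near $\delta$.

(c) The polynomial~\eqref{Vs} has the form~\eqref{Vdelta} with $W=W^s$, up to the constant $C$.

(b) A general metric contains terms which are linear in $p$. So the two equations~\eqref{tune} are now different, and we need two parameters to solve them. Take $W$ as in (a), very close to $V_0$, and put $H^W=\frac12|p|^2+W-E(W)$. For a vector field $A$ on $\T^2$ let
\[
\Lambda(A)=\frac d{d\nu}\Big|_{\nu=0}F(H^W+\nu\,p\cdot A).
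\]
The first variation of the return map at a fixed point is an integral along the closed orbit. Hence $\Lambda$ is a distribution supported on a closed curve.

This distribution is not zero. Indeed, choose $A$ with $\mu\,p\cdot A=wp_\theta$ near $w=0$. At $H_0$ formula~\eqref{var} gives $-2\pi$, and $\Lambda(A)$ is close to this value. A non-zero distribution supported on a curve has infinitely many non-zero Fourier coefficients. So we can find non-zero frequencies $k\ne\pm k'$, with $k$ not occurring in $W$, and real vector fields $a,a'$ with frequencies $\pm k$ and $\pm k'$, such that
\[
\Lambda(a)=1,\qquad \Lambda(a')=-1 .
\]

Take $m$ so large that the components of $a$ and $a'$ belong to $\VV$. Consider the form
\[
H_\nu(p,\ell)=\tfrac12|p|^2+h(\ell)+\nu\sum_{i=1}^2p_i\,\ell(a_i+a_i'),
\]
which is positive definite for small $\nu$. Let $\ell_s$ agree with $\delta$ on all the basis functions except $\cos k\cdot x$, on which it takes the value $1+s$. On the orbit $\OO_{\ell_s}$ the form $H_\nu$ becomes
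\[
H^W+\nu\,p\cdot\big((1+s)a+a'\big)+c(s),
\]
where $c(s)$ is a constant. Put
\[
\Phi(E,s,\nu)=F\Big(H^W-E+\nu\,p\cdot\big((1+s)a+a'\big)\Big).
\]
The level of energy $c(s)+E$ is tuned if $\Phi(E,s,\nu)=\Phi(E,s,-\nu)=0$. For $\nu\ne0$ this system is equivalent to
\[
\frac{\Phi(E,s,\nu)+\Phi(E,s,-\nu)}2=0,\qquad \frac{\Phi(E,s,\nu)-\Phi(E,s,-\nu)}{2\nu}=0 .
\]
Both left-hand sides are smooth across $\nu=0$. At $\nu=0$ the first one is $F(H^W-E)$, which does not depend on $s$ and has a simple zero at $E=0$. At $\nu=E=0$ the second one equals $s$. By the implicit function theorem, for each small $\nu\ne0$ there is a small non-degenerate solution $(E,s)$.

Fix such a $\nu$. A non-degenerate solution of the two equations~\eqref{tune} persists when $H_\nu$ is replaced by any nearby quadratic form on $\gl^*$. Theorem~\ref{thm1} then gives a chaotic level on the orbit $\OO_{\ell_s}$. It is the whole intersection~\eqref{level}, because the Hamiltonian is a positive definite quadratic polynomial in $p$, so its level in each fibre is a single ellipse. \epf

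\subsection{A calculation for compact quotients}

It remains to pass from the momentum to the position on the group. Take the group and the metric of Theorem~\ref{thm3}(a), and fix a chaotic level $Z=\OO_\ell\cap\{H=E_\ell\}$. Any lattice $\Gamma\subset\VV$ is a discrete cocompact subgroup of $G$, and the metric descends to
\[
\Gamma\backslash G=(\VV/\Gamma)\times\T^2 .
\]
By~\eqref{geod}, the joint level of the energy and the Noether integrals $\ell$ in $T^*(\Gamma\backslash G)$ is $Z\times\VV/\Gamma$.

\begin{corollary}\label{cor1}
For almost every lattice $\Gamma\subset\VV$, the geodesic flow is ergodic on $Z\times\VV/\Gamma$. Almost every geodesic on this level is uniformly distributed in $\Gamma\backslash G$ with respect to the Haar measure.
\end{corollary}

\pf Let $B_t(z)\in\VV$ be the increment of $v$ in time $t$ along the orbit of $z\in Z$. Let $\Xi$ be the set of $\chi\in\VV^*$ for which the equation
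\begin{equation}\label{cob}
u(\phi_tz)=e^{-2\pi i\,\chi(B_t(z))}\,u(z),\qquad t\in\R,
\end{equation}
has a non-zero solution $u\in L^2(Z)$. The Fourier coefficients in $v$ of an invariant function solve~\eqref{cob}. Since the flow on $Z$ is ergodic, the flow on $Z\times\VV/\Gamma$ is therefore ergodic if the dual lattice of $\Gamma$ meets $\Xi$ only at $0$.

Solutions of~\eqref{cob} have constant modulus, so $\Xi$ is a group. It is also a countable union of closed sets. To see this, let $\psi_k$ be a basis of $L^2(Z)$. By weak compactness, the set of $\chi$ admitting a solution with $\|u\|\le1$ and $|\langle u,\psi_k\rangle|\ge1/n$ is closed.

Since $V_\ell(q)$ is a positive definite quadratic form in $\ell$, equation~\eqref{geod} gives
\[
\ell(\dot v)=2V_\ell(q)>0 .
\]
So a solution of~\eqref{cob} with $\chi=\alpha\ell$ is an eigenfunction, with frequency $-2\pi\alpha$, of the flow of $X/(2V_\ell)$. This flow has only countably many eigenfrequencies. Hence $\Xi$ is a proper measurable subgroup of $\VV^*$, and by Steinhaus' theorem it has measure zero. For almost every choice of a basis of the dual lattice, no non-zero integer combination of the basis vectors lies in $\Xi$. This proves ergodicity.

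Finally, $E_\ell>\max V_\ell$, so $Z$ is a circle bundle over the whole of $\T^2$. In two degrees of freedom its Liouville measure is $dq\,d\psi$, where $\psi$ is the direction of $p$. The ergodic measure $dq\,d\psi\,dv$ projects to the Haar measure $dq\,dv$, and the last statement follows from Birkhoff's theorem. \epf

\begin{thebibliography}{99}

\bibitem{Arnold} Arnold, V.\ I., {\sl Sur la g\'eom\'etrie diff\'erentielle des groupes de Lie de dimension infinie et ses applications \`a l'hydrodynamique des fluides parfaits,} Ann.\ Inst.\ Fourier 16 (1966), 319--361.

\bibitem{BVY} Bolsinov, A.\ V., Veselov, A.\ P., Ye, Y., {\sl Chaos and integrability in $SL(2,\R)$-geometry,} Russian Math.\ Surveys 76 (2021).

\bibitem{BG1} Burns, K., Gerber, M., {\sl Continuous invariant cone families and ergodicity of flows in dimension three,} Ergodic Theory Dynam.\ Systems 9 (1989), 19--25.

\bibitem{BG2} Burns, K., Gerber, M., {\sl Real analytic Bernoulli geodesic flows on $S^2$,} Ergodic Theory Dynam.\ Systems 9 (1989), 27--45.

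\bibitem{Butler} Butler, L.\ T., {\sl Invariant metrics on nilmanifolds with positive topological entropy,} Geom.\ Dedicata 100 (2003), 173--185.

\bibitem{BP} Butler, L.\ T., Paternain, G.\ P., {\sl Collective geodesic flows,} Ann.\ Inst.\ Fourier 53 (2003), 265--308.

\bibitem{DR} Dahlqvist, P., Russberg, G., {\sl Existence of stable orbits in the $x^2y^2$ potential,} Phys.\ Rev.\ Lett.\ 65 (1990), 2837--2838.

\bibitem{Donnay} Donnay, V.\ J., {\sl Geodesic flow on the two-sphere. I. Positive measure entropy,} Ergodic Theory Dynam.\ Systems 8 (1988), 531--553; {\sl II. Ergodicity,} Lecture Notes in Math.\ 1342, Springer, 1988, 112--153.

\bibitem{DL} Donnay, V.\ J., Liverani, C., {\sl Potentials on the two-torus for which the Hamiltonian flow is ergodic,} Comm.\ Math.\ Phys.\ 135 (1991), 267--302.

\bibitem{Gerber} Gerber, M., {\sl Conditional stability and real analytic pseudo-Anosov maps,} Mem.\ Amer.\ Math.\ Soc.\ 54 (1985), no.\ 321.

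\bibitem{Hu} Hu, W., {\sl Coadjoint averaging and cross-scale fluxes in a fast-slow stochastic Euler--Arnold system on $SU(N)$,} arXiv:2607.17943.

\bibitem{HS} Hu, W., \v Sver\'ak, V., {\sl Dynamics of geodesic flows with random forcing on Lie groups with left-invariant metrics,} J.\ Nonlinear Sci.\ 28 (2018).

\bibitem{HM} Hunt, T.\ J., MacKay, R.\ S., {\sl Anosov parameter values for the triple linkage and a physical system with a uniformly chaotic attractor,} Nonlinearity 16 (2003), 1499--1510.

\bibitem{Katok} Katok, A.\ (with the collaboration of K.\ Burns), {\sl Infinitesimal Lyapunov functions, invariant cone families and stochastic properties of smooth dynamical systems,} Ergodic Theory Dynam.\ Systems 14 (1994), 757--785.

\bibitem{Knauf} Knauf, A., {\sl Ergodic and topological properties of Coulombic periodic potentials,} Comm.\ Math.\ Phys.\ 110 (1987), 89--112.

\bibitem{LL} Lewowicz, J., Lima de S\'a, E., {\sl Analytic models of pseudo-Anosov maps,} Ergodic Theory Dynam.\ Systems 6 (1986), 385--392.

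\bibitem{MM} Markus, L., Meyer, K.\ R., {\sl Generic Hamiltonian dynamical systems are neither integrable nor ergodic,} Mem.\ Amer.\ Math.\ Soc.\ 144 (1974).

\bibitem{MSS} Montgomery, R., Shapiro, M., Stolin, A., {\sl A nonintegrable sub-Riemannian geodesic flow on a Carnot group,} J.\ Dynam.\ Control Systems 3 (1997), 519--530.

\bibitem{PT} Plante, J.\ F., Thurston, W.\ P., {\sl Anosov flows and the fundamental group,} Topology 11 (1972), 147--150.

\bibitem{Woj} Wojtkowski, M., {\sl Invariant families of cones and Lyapunov exponents,} Ergodic Theory Dynam.\ Systems 5 (1985), 145--161.

\end{thebibliography}
\end{document}
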